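\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\title{Optimal thresholds for monitoring the calibration of multi-step forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E-values allow the calibration of probabilistic forecasts to be tested continuously as observations arrive. For forecasts issued $k$ steps ahead, the usual test statistic is an average of $k$ interleaved products of e-values. This average need not be a supermartingale, and the rejection threshold $1/\alpha$ is therefore inflated by a factor $e\log k$. In this paper, we determine how much inflation is necessary. We show that the smallest valid factor does not depend on the significance level, and that it equals $\log\log k+\log\log\log k+O(1)$. Hence, the logarithmic correction can be reduced exponentially, but no constant correction is valid at all lead times. We also prove that the optimal factor for two-step forecasts is exactly $e/(e-1)$, and we derive explicit factors that are smaller than $e\log k$ for every $k\geq2$. The results require no assumptions on the dependence between overlapping forecast cases.
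\end{abstract}

\section{Introduction}

Forecasting systems are typically evaluated while they are in use, so that deficiencies can be detected as early as possible. The property most often checked is calibration, which requires that the observations behave like draws from the forecast distributions. To assess this, each forecast case is reduced to a rank or a probability integral transform (PIT) value, whose distribution is known when the forecasts are calibrated. Multivariate outcomes can be treated in the same way, after mapping them to the real line with a pre-rank function \citep{Gneiting2008}.

\citet{Arnold2023} convert these ranks into e-values. If each outcome is observed before the next forecast is issued, then the running product of the e-values is a nonnegative supermartingale under the null hypothesis. By the inequality of \citet{Ville1939}, calibration can be rejected at level $\alpha$ as soon as the product reaches $1/\alpha$.

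However, many forecasts have a lead time of $k>1$ steps, in which case neighbouring ranks can be strongly dependent. \citet{Henzi2022} and \citet{Arnold2023} therefore split the e-values into $k$ interleaved subsequences and average the $k$ products. These products are supermartingales in different filtrations, and so Ville's inequality does not apply to their average; see \citet{Choe2024} for a general discussion of this difficulty. \citet{Arnold2023} show that the test is valid if the threshold is raised to $e\log(k)/\alpha$. Their argument rests on a bound for the harmonic mean of arbitrarily dependent p-values, for which a factor of order $\log k$ is unavoidable \citep{Vovk2020}. To our knowledge, it has remained open whether the monitoring problem itself requires a logarithmic factor, a constant factor, or something in between.

In this paper, we show that the optimal factor is $\log\log k+\log\log\log k+O(1)$. The improvement is possible because the products are updated in a fixed cyclic order. Their average can then only overshoot by a large amount if the data reveal information about which product will be large, and the total amount of such information is at most of order $\log k$. We also obtain smaller thresholds at the short lead times that are common in practice, including the exact threshold when $k=2$.

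The testing problem is formalised in Section \ref{sec:tests}. Section \ref{sec:thresholds} reviews the existing threshold and presents our results, and Section \ref{sec:conclusion} discusses what remains open. All proofs are given in the Appendix.

\section{Sequential tests for multi-step forecasts}\label{sec:tests}

Let $(\F_t)_{t\in\Z}$ be a filtration, with $\F_t$ trivial for $t\leq0$. We call $E_1,E_2,\dots$ a sequence of \textit{lag-$k$ e-values} if each $E_t$ is nonnegative and $\F_t$-measurable, and
\[
\E[E_t\mid\F_{t-k}]\leq1 .
\]
For example, suppose that the PIT value $Z_t$ of a forecast issued at time $t-k$ is uniform on $[0,1]$ given $\F_{t-k}$. Then we can take $E_t=f_t(Z_t)$, where $f_t$ is any probability density on $[0,1]$ that is chosen at time $t-k$. Ranks of observations within ensemble forecasts are handled analogously.

Set $Y_t=1/k$ for $t\leq0$, and $Y_t=Y_{t-k}E_t$ for $t\geq1$, so that
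\begin{equation}\label{eq:lag}
\E[Y_t\mid\F_{t-k}]\leq Y_{t-k}.
\end{equation}
The test statistic is
\[
\bar E_t=\frac1k\sum_{j=1}^k\ \prod_{\substack{1\leq s\leq t\\ s\equiv j\ (\mathrm{mod}\ k)}}E_s\;=\;Y_{t-k+1}+\dots+Y_t .
\]
It is helpful to picture $k$ betting accounts, indexed by the set $\Z_k$ of residues modulo $k$. At time $t$, the balance $Y_t$ of account $t \bmod k$ is \textit{read}, and $\bar E_t$ is the sum of the $k$ most recent readings.

The test rejects the null hypothesis when $\bar E_t$ first reaches a threshold $x$. Its worst-case type-I error is
\[
p_k(x)=\sup\ \PP(\bar E_t\geq x\text{ for some }t\geq1),
\]
where the supremum is over all filtered probability spaces and all sequences of lag-$k$ e-values. We define the \textit{optimal inflation factor} as
\[
c_k=\sup_{x>0}\ x\,p_k(x).
\]
Constant e-values show that $c_k\geq1$. Ville's inequality states that a nonnegative supermartingale starting at one reaches $x$ with probability at most $1/x$, and hence $c_1=1$.

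Note that \eqref{eq:lag} is preserved by convex combinations. If several pre-rank functions are used to assess a multivariate forecast, then the thresholds below also apply to any fixed weighted average of the resulting statistics.

\section{Rejection thresholds}\label{sec:thresholds}

\subsection{Existing thresholds}

By Ville's inequality, the reciprocal of the supremum of each of the $k$ products is a p-value. \citet{Vovk2020} prove that, for $k>2$, the harmonic mean of $k$ p-values becomes a p-value when multiplied by $e\log k$. Following \citet{Arnold2023}, this gives $c_k\leq e\log k$.

This argument controls the average of the $k$ running maxima, which may be attained at unrelated times. Its constant can be improved, but \citet{Vovk2020} show that the order $\log k$ cannot be when the p-values are arbitrarily dependent. We therefore work directly with $\bar E_t$, which only involves $k$ consecutive readings.

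\subsection{The optimal threshold}

We first show that the number $c_k$ describes the worst-case error at every threshold.

\begin{proposition}\label{prop:form}
For all $k\geq1$ and $x>0$, we have $p_k(x)=\min\{1,c_k/x\}$. Hence, for every $\alpha\in(0,1)$, the smallest threshold that guarantees a type-I error of at most $\alpha$ is $c_k/\alpha$.
\end{proposition}

Our main result determines $c_k$ up to an additive constant.

\begin{theorem}\label{thm:main}
For all $k\geq2$,
\[
\frac{\log k}{60}\;\leq\;\frac{\exp(c_k)}{c_k}\;\leq\;75\Big(\log k+\frac32\Big).
\]
In particular, $c_k=\log\log k+\log\log\log k+O(1)$ as $k\to\infty$.
\end{theorem}

The second statement follows from the first by taking logarithms. To see informally where the rate comes from, value each account by the conditional expectation of its next reading. The total value is a supermartingale. The readings can nonetheless sum to more than this total, because value can move from accounts that have just been read to accounts that are about to be read. Counting the same value $c$ times in one cycle has a probability of order $e^{-c}$. Each attempt to do so makes the value more concentrated, and since the initial entropy is $\log k$, only about $\log k$ attempts are available. This suggests that $e^{c}$ should be roughly $\log k$. The second term arises because the value that is not needed after a successful attempt can be transferred to the unsuccessful ones.

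The lower bound is attained within the setting of calibration tests. Our construction satisfies $\E[E_t\mid\F_{t-k}]=1$. Take $E_t$ as the outcome, its conditional distribution given $\F_{t-k}$ as the forecast, and $Z_t$ as the randomised PIT value. Then $Z_t$ is conditionally uniform, and $E_t=f_t(Z_t)$, where the forecast's quantile function $f_t$ is a probability density on $[0,1]$.

\subsection{Thresholds for short lead times}

The upper bound in Theorem \ref{thm:main} gives $c_k<10$ for all $k\leq10^{12}$, but its constant is too large to be useful when $k$ is small. For this case, we use a different argument. Define
\[
\psi(m)=\frac{m}{1-e^{-m}}\quad(m>0),\qquad \psi(0)=1,\qquad b_k=\int_0^\infty\big\{1-\psi'(m)^k\big\}\,dm .
\]

\begin{theorem}\label{thm:short}
We have $c_2=e/(e-1)$, and $c_k\leq b_k\leq2\log(k+1)$ for all $k\geq1$. In particular, $c_k<e\log k$ for every $k\geq2$.
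\end{theorem}

Table \ref{tab:factors} compares the factors. For example, when five-day forecasts are verified daily at the 5\% level, the threshold falls from about $87$ to $60$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccccc}
Lead time $k$ & 2 & 3 & 5 & 10 & 24 & $10^3$ & $10^6$\\ \hline
$e\log k$ & 1.9 & 3.0 & 4.4 & 6.3 & 8.6 & 18.8 & 37.6\\
New factor & 1.6 & 2.3 & 3.0 & 4.0 & 5.2 & 8.6 & 9.3
\end{tabular}
\caption{Inflation factors at different lead times. The new factors are rounded upwards. They are $c_2$ for $k=2$, numerical values of $b_k$ for $3\leq k\leq24$, and the bound in Theorem \ref{thm:main} in the last two columns.}
\label{tab:factors}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Monitoring the calibration of $k$-step forecasts with the average of interleaved products requires a larger threshold than Ville's inequality would suggest. We have shown that the necessary inflation is the same at all significance levels, and that it grows like $\log\log k$. The new thresholds can be used without changing the e-values or the statistic $\bar E_t$. Since only \eqref{eq:lag} is used, they also apply to other hypotheses that are tested with delayed observations, such as comparisons of forecast accuracy.

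The exact value of $c_k$ for $k\geq3$ remains unknown, and we have not tried to optimise the constants in Theorem \ref{thm:main}. Moreover, the lower bounds concern the worst case over all e-values and all forms of dependence. Smaller thresholds may be valid for particular families of e-values, and this would be useful to investigate in future work.

\section*{Appendix}

Throughout, account indices are taken modulo $k$, and $|v|$ denotes the sum of the entries of a nonnegative vector $v$.

\subsection*{The form of the optimal threshold}

\begin{proof}[Proof of Proposition \ref{prop:form}]
If $\bar E_t\geq x$, then one of the $k$ products is at least $x$, so $c_k\leq k<\infty$ by Ville's inequality. By definition, $p_k(x)\leq\min\{1,c_k/x\}$.

For the converse, fix $0<y<c_k$. There are lag-$k$ e-values, a level $x_0$ and a horizon $n$ such that the event $A=\{\max_{1\leq t\leq n}\bar E_t\geq x_0\}$ satisfies $x_0\PP(A)>y$. We apply Doob's $h$-transform. Let $h_t=\PP(A\mid\F_t)$ and $\mathbb{Q}=\PP(\,\cdot\mid A)$. Under $\mathbb{Q}$, every $h_t$ is almost surely positive, and the variables $E_t'=E_th_{t-k}/h_t$ satisfy
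\[
\E_{\mathbb{Q}}[E_t'\mid\F_{t-k}]=\E\big[E_t\one\{h_t>0\}\mid\F_{t-k}\big]\leq1 .
\]
The corresponding readings are $Y_t'=Y_t\PP(A)/h_t\geq\PP(A)Y_t$. We have therefore found lag-$k$ e-values whose statistic reaches $y$ almost surely, and so $p_k(x)=1$ for $x\leq y$.

If $x>y$, let $B$ be an independent event of probability $y/x$ that is revealed at time one. Let the first $k$ e-values all equal $(x/y)\one_B$, and follow them by $E_1',E_2',\dots$, with their filtration delayed by $k$ steps. These are lag-$k$ e-values, and their statistic reaches $x$ almost surely on $B$. Hence $p_k(x)\geq\min\{1,y/x\}$ for all $x$, and we let $y\uparrow c_k$.
\end{proof}

\subsection*{The upper bound in Theorem \ref{thm:main}}

In the next three lemmas, $(\nu_t)_{t\geq1-k}$ is a process in $\mathcal{S}=\{v\in[0,\infty)^{\Z_k}:|v|\leq1\}$ whose coordinates $\nu_t^j$ are supermartingales with $\nu_{1-k}^j\leq1/k$. We write $y_t=\nu_t^t$ for the reading at time $t$, and
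\[
D_t=\max_{U\subseteq\Z_k}\Big(\sum_{j\in U}(\nu_t^j-\nu_{t-1}^j)\Big)^2 .
\]
The first lemma adapts the entropy bound for the variation of a martingale of probabilities; see \citet{Neyman2013}.

\begin{lemma}\label{lem:entropy}
We have $\sum_{t>1-k}\E[D_t]\leq\log k+3/2$.
\end{lemma}

\begin{proof}
On $\mathcal{S}$, define $G(v)=\sum_jv_j(1-\log v_j)+|v|-|v|^2/2$, with $0\log0=0$. This function is continuous, nonnegative and increasing in each coordinate. Hence $G(\nu_{1-k})\leq G(1/k,\dots,1/k)=\log k+3/2$.

Let $v$ and $v+d$ belong to $\mathcal{S}$, with $d_j=0$ whenever $v_j=0$; such coordinates are omitted below. Let $d_+$ and $d_-$ be the sums of the positive and negative parts of the entries of $d$. For $0\leq\theta<1$, the Cauchy--Schwarz inequality gives
\[
-\frac{d^2}{d\theta^2}G(v+\theta d)=\sum_j\frac{d_j^2}{v_j+\theta d_j}+\Big(\sum_jd_j\Big)^2\geq(d_++d_-)^2+(d_+-d_-)^2 .
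\]
Therefore $G(v+d)\leq G(v)+\nabla G(v)\cdot d-d_+^2-d_-^2$. Since a nonnegative supermartingale stays at zero once it gets there, we can apply this with $v=\nu_{t-1}$ and $d=\nu_t-\nu_{t-1}$. The gradient is nonnegative and $D_t\leq d_+^2+d_-^2$, so conditioning on $\F_{t-1}$ gives $\E[D_t]\leq\E[G(\nu_{t-1})]-\E[G(\nu_t)]$. Summing over $t$ completes the proof.
\end{proof}

For a starting time $s\geq1-k$ and $s\leq t\leq s+k-1$, let
\[
A_{s,t}=\sum_{i=s}^ty_i,\qquad R_{s,t}=\sum_{j=t+1}^{s+k-1}\nu_t^j,\qquad X_{s,t}=A_{s,t}+R_{s,t},\qquad W_s=A_{s,s+k-1}.
\]
Then $X_{s,s}=|\nu_s|\leq1$, $X_{s,s+k-1}=W_s$, and $X_{s,t}-X_{s,t-1}=\sum_{j=t}^{s+k-1}(\nu_t^j-\nu_{t-1}^j)$. Thus $X_{s,t}$ is a supermartingale in $t$, and its squared increments are bounded by $D_t$. The next lemma is an exponential inequality of John--Nirenberg type \citep[cf.][]{Garsia1973}.

\begin{lemma}\label{lem:tail}
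For $s\leq t\leq s+k-1$ and any $\F_t$-measurable $r\geq1$,
\[
\PP(W_s-A_{s,t}\geq r\mid\F_t)\leq R_{s,t}\,e^{1-r}.
\]
\end{lemma}

\begin{proof}
We use backward induction on $t$, the case $t=s+k-1$ being trivial. Let $y=y_{t+1}$ and $B=y+R_{s,t+1}$, so that $B\leq1$ and $\E[B\mid\F_t]\leq R_{s,t}$. It suffices to show that $P=\PP(W_s-A_{s,t+1}\geq r-y\mid\F_{t+1})$ is at most $Be^{1-r}$. Note that $B-z\leq B(1-z)\leq Be^{-z}$ for $z\geq0$.

If $y\leq r-1$, then the induction hypothesis gives $P\leq(B-y)e^{1-r+y}\leq Be^{1-r}$. If $r-1<y<r$, then Markov's inequality gives $P\leq(B-y)/(r-y)$. As $B\leq r$, this ratio is nonincreasing in $y$, so $P\leq B-(r-1)\leq Be^{1-r}$. Finally, if $y\geq r$, then $y=B=r=1$ and the bound is trivial.
\end{proof}

\begin{lemma}\label{lem:window}
For $a\geq5$,
\[
\PP(W_s\geq a\text{ for some }s)\leq\tfrac12e^{4-a}\big(\log k+\tfrac32\big).
\]
\end{lemma}

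\begin{proof}
Let $r=a-1\geq4$. For each $s$, let $\sigma_s$ be the first $t\in\{s,\dots,s+k-1\}$ with $A_{s,t}>2$, and set $\sigma_s=s+k-1$ if there is none. In the latter case, $W_s\leq2<r$. In the former case, write $A_{s,\sigma_s}=2+z$ and $R=R_{s,\sigma_s}$. Then $0<z\leq y_{\sigma_s}\leq1-R$, so $r-2-z\geq1$. The function $R\mapsto R/(1+z+R)^2$ is increasing on $[0,1-z]$, and is therefore at most $(1-z)/4\leq e^{-z}/4$. Applying Lemma \ref{lem:tail} on each event $\{\sigma_s=t\}$, we obtain
\[
\PP(W_s\geq r\mid\F_{\sigma_s})\leq Re^{3+z-r}\leq\tfrac14e^{3-r}(1+z+R)^2=\tfrac14e^{3-r}\varphi(X_{s,\sigma_s}),
\]
where $\varphi(x)=\max\{x-1,0\}^2$. Now $\varphi(X_{s,s})=0$, $\varphi'\geq0$, and $\varphi(x+d)\leq\varphi(x)+\varphi'(x)d+d^2$. The supermartingale property then gives
\[
\PP(W_s\geq r\mid\F_s)\leq\tfrac14e^{3-r}\,\E\Big[\sum_{s<t\leq\sigma_s}D_t\ \Big|\ \F_s\Big].
\]

We multiply this by the $\F_s$-measurable weight $y_s$ and sum over $s$. For fixed $t$, every $s$ with $s<t\leq\sigma_s$ satisfies $y_s+\dots+y_{t-1}\leq2$. Taking the smallest such $s$ shows that their weights sum to at most two. By Lemma \ref{lem:entropy},
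\begin{equation}\label{eq:weighted}
\E\Big[\sum_sy_s\one\{W_s\geq a-1\}\Big]\leq\tfrac12e^{4-a}\big(\log k+\tfrac32\big).
\end{equation}

Suppose that $W_{s_0}\geq a$, and let $s_1$ be the first time with $A_{s_0,s_1}\geq1$. For $s_0\leq s\leq s_1$, we have $y_{s_0}+\dots+y_{s-1}<1$, and hence $W_s\geq a-1$. The sum in \eqref{eq:weighted} is then at least $A_{s_0,s_1}\geq1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound]
Write $c=c_k$. If $1\leq c<6$, then $e^c/c<68$ and there is nothing to prove, so assume that $c\geq6$.

Consider any lag-$k$ e-values. For $t\geq1-k$, let $\mu_t^j=\E[Y_s\mid\F_t]$, where $s$ is the first time $s\geq t$ with $s\equiv j$ modulo $k$. By \eqref{eq:lag}, each $\mu^j$ is a nonnegative supermartingale, with $\mu_{1-k}^j=1/k$ and $\mu_t^t=Y_t$. Let $\lambda=c/(c-1)$, and let $T$ be the first time that $|\mu_t|>\lambda$. Ville's inequality gives $\PP(T<\infty)\leq1-1/c$.

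The process $\nu_t=\lambda^{-1}\mu_t\one\{t<T\}$ satisfies the assumptions of the lemmas. If $T=\infty$ and $\bar E_t\geq c$, then $W_{t-k+1}\geq c-1$. Lemma \ref{lem:window} with $a=c-1$, together with Proposition \ref{prop:form}, therefore yields
\[
1=p_k(c)\leq1-\frac1c+\tfrac12e^{5-c}\big(\log k+\tfrac32\big).
\]
The bound follows, since $e^5/2<75$.
\end{proof}

\subsection*{The lower bound in Theorem \ref{thm:main}}

We say that a level $u>0$ is \textit{attainable with $n$ accounts} if there is a martingale $(M_t)_{t\geq0}$ in $[0,\infty)^n$, with $M_0$ deterministic and $|M_0|=1$, such that almost surely
\[
\sum_{j=1}^nM^j_{in+j}\geq u\qquad\text{for some }i\geq0 .
\]
The times $in+1,\dots,in+n$ are called a \textit{cycle}. By rescaling, it is enough to have $|M_0|\leq1$. A level that is attainable with $n$ accounts is also attainable with more, since we can add empty accounts and pause the martingale while they are read.

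\begin{lemma}\label{lem:rotate}
If $u$ is attainable with $k$ accounts, then $c_k\geq u$.
\end{lemma}

\begin{proof}
Let $V$ be uniform on $\{0,\dots,k-1\}$, independent of $M$, and revealed at time one. Set $\mu_t^j=1/k$ for $t\leq0$, and $\mu_t^j=M^{j-V}_{\max\{t-V,0\}}$ for $t\geq1$. Since $\E[M_0^{j-V}]=1/k$, this is a martingale. Hence $Y_t=\mu_t^t$ satisfies \eqref{eq:lag} with equality, and $E_t=Y_t/Y_{t-k}$, with $0/0=1$, defines lag-$k$ e-values. Moreover, $\bar E_{V+(i+1)k}=\sum_{j=1}^kM^j_{ik+j}$, so $p_k(u)=1$.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $\Lambda(u)=60e^u/(u+2)$. Every $u>0$ is attainable with at most $\exp\Lambda(u)$ accounts.
\end{lemma}

\begin{proof}
If $u\leq1$, then one constant account suffices. For $u>1$, we use strong induction on $\lfloor\Lambda(u)/\log2\rfloor$. Let $m=\lfloor e^{u+1}\rfloor-1$, and for $i=1,\dots,m$ define
\[
q_i=\frac1{i(i+1)},\qquad t_i=\log\frac1{q_i},\qquad\delta_i=\frac{2t_i}{\Lambda(u)},\qquad u_i=u-\delta_i,\qquad s_i=\frac u{u_i}.
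\]
Since $t_i\leq2(u+1)$, we have $\delta_i\leq(u+1)(u+2)e^{-u}/15\leq2/(5e)<1/6$. For $v\in[u-1/6,u]$,
\[
\Lambda'(v)=\frac{v+1}{v+2}\,\Lambda(v)\geq\frac{11}{17}e^{-1/6}\Lambda(u)\geq\frac{\Lambda(u)}2 .
\]
Thus $\Lambda(u_i)\leq\Lambda(u)-t_i\leq\Lambda(u)-\log2$. By induction and rescaling, there are independent martingales $M^{(1)},\dots,M^{(m)}$ such that $M^{(i)}$ has at most $q_i\exp\Lambda(u)$ accounts, has total initial value $s_i\geq1$, and almost surely has a cycle whose readings sum to at least $u$. Arrange their accounts in consecutive blocks $1,\dots,m$. In total, there are at most $\exp\Lambda(u)$ accounts.

Let $I$ be an independent random variable with $\PP(I=i)=q_i$ for $i\leq m$, and $\PP(I=m+1)=1/(m+1)$. Whether or not $I=i$ is revealed one step after the last account of block $i$ has been read for the first time. During the first cycle, block $i$ holds $\PP(I=i\mid\F_t)M_0^{(i)}$. Afterwards, it holds $\one\{I=i\}M^{(i)}$, where $M^{(i)}$ advances by one step at each time that an account of this block is read. This defines a nonnegative martingale.

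If $I=i\leq m$, then block $i$ reaches the level $u$ in a later cycle. If $I=m+1$, then, since $\PP(I=i\mid I\geq i)=1/(i+1)$, the readings in the first cycle sum to
\[
\sum_{i=1}^m\frac{s_i}{i+1}\geq\log(m+2)-1\geq u .
\]

It remains to check that the total initial value $\sum_iq_is_i$ is at most one. Since $u_i\geq5u/6$ and $(u+2)/u\leq3$, we have $s_i-1=\delta_i/u_i\leq0.12\,t_ie^{-u}$. Extending $q_i$ and $t_i$ to all $i\geq1$ and summing by parts,
\[
\sum_{i\geq1}q_it_i=\log2+\sum_{i\geq2}\frac1i\log\frac{i+1}{i-1}\leq\log2+\sum_{i\geq2}\frac2{i(i-1)}<2.7 .
\]
Hence $\sum_{i\leq m}q_i(s_i-1)\leq0.324\,e^{-u}<e^{-u-1}\leq1/(m+1)=1-\sum_{i\leq m}q_i$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound]
By Lemmas \ref{lem:rotate} and \ref{lem:construct}, $c_k\geq u$ whenever $\Lambda(u)\leq\log k$. If $\Lambda(c_k)<\log k$, then by continuity this would apply to some $u>c_k$, which is impossible. Therefore $\log k\leq\Lambda(c_k)\leq60\exp(c_k)/c_k$.
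\end{proof}

\subsection*{Short lead times}

The upper bounds in Theorem \ref{thm:short} are obtained by gradually selling the accounts, as \citet{Dawid2011} do for a single martingale. We sell only as much as is needed to remain safe against all future readings, in the spirit of the threat-based strategies of \citet{ElYaniv2001}.

\begin{lemma}\label{lem:sell}
For each $U\subseteq\Z_k$, let $C_U$ be a locally Lipschitz function of $h\in(0,1]^{\Z_k}$ that depends only on $(h_j)_{j\in U}$. Write $C=C_{\Z_k}$. Suppose that $C_\emptyset=0$ and that, for all $U$ and $j\in U$,
\begin{itemize}
\item[(i)] $C_U\geq\max\{1/h_j,\ C_{U\setminus j}\}$;
\item[(ii)] $C_U-C_{U\setminus j}\geq C-C_{\Z_k\setminus j}$;
\item[(iii)] $-\partial C_U/\partial h_j\leq C_U(C_U-C_{U\setminus j})$ for almost every $h_j$, whatever the other coordinates.
\end{itemize}
Then $c_k\leq C(1,\dots,1)$.
\end{lemma}

\begin{proof}
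Fix $x>0$ and lag-$k$ e-values, and let $y_t=Y_t/x$. We start with a holding $h_j=1$ in each account, and a shortfall $q$ equal to $q_0=1/C(1,\dots,1)$. At each time $t\geq1-k$, we sell an $\F_t$-measurable amount $\theta_t$ of account $t$. This reduces its holding by $\theta_t$ and the shortfall by $\theta_ty_t$. We stop selling once $q=0$.

We show that the sales can be chosen such that the holdings stay nonnegative, and such that $q=0$ after any step $t\geq1$ with $\bar E_t\geq x$. To do so, we maintain the following property. If $q>0$ just before step $t$, then all holdings are positive and
\begin{equation}\label{eq:before}
A_s+qC_{U_s}(h)\leq1\qquad\text{for }\max\{1-k,\ t-k+1\}\leq s\leq t,
\end{equation}
where $A_s=y_s+\dots+y_{t-1}$ and $U_s=\{t,\dots,s+k-1\}$. This holds for $t=1-k$ by the choice of $q_0$.

Consider step $t$, and write $j=t\bmod k$ and $y=y_t$. Let $q(\theta)=q-\theta y$, and let $h(\theta)$ denote $h$ with $h_j$ replaced by $h_j-\theta$. Consider the conditions
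\begin{equation}\label{eq:after}
A_s+y+q(\theta)C_{U_s\setminus j}(h)\leq1
\end{equation}
for the values of $s$ in \eqref{eq:before}. If $y=0$, then we sell nothing. In this case, (i) and \eqref{eq:before} imply \eqref{eq:after}, and also that $\bar E_t<x$ if $t\geq1$. If $y>0$, then we set $\theta_t=q/y$ when $t\geq1$ and $\bar E_t\geq x$, or when no $\theta\in[0,q/y]$ satisfies all of \eqref{eq:after}. Otherwise, $\theta_t$ is the smallest such $\theta$.

Suppose that $\theta_t>0$. The left side of \eqref{eq:after} is nonincreasing in $\theta$, and for $s=t-k+1$ and $t\geq1$ it equals $\bar E_t/x$. There is therefore a single $s$ such that, with $U=U_s$,
\begin{equation}\label{eq:violated}
A_s+y+q(\theta)C_{U\setminus j}\geq1\qquad\text{for all }0\leq\theta<\theta_t .
\end{equation}
For $0\leq\theta<\min\{\theta_t,h_j\}$, evaluate all functions at $h(\theta)$, and put $f(\theta)=A_s+q(\theta)C_U-1$. By (iii) and \eqref{eq:violated}, almost everywhere,
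\[
f'(\theta)\leq C_U\big\{-y+q(\theta)(C_U-C_{U\setminus j})\big\}\leq C_U\,f(\theta).
\]
Since $f(0)\leq0$, Gr\"onwall's inequality gives $f\leq0$. This has two consequences. Firstly, (i) gives $q(\theta)\leq h_j-\theta$. Hence $\theta_t\leq h_j$, with equality only if $q(\theta_t)=0$. Secondly, \eqref{eq:violated} gives $q(\theta)(C_U-C_{U\setminus j})\leq y$, so that, by (ii) and (iii),
\[
\frac{d}{d\theta}\big\{q(\theta)C\big\}\leq C\big\{-y+q(\theta)(C-C_{\Z_k\setminus j})\big\}\leq0 .
\]
The inequality $qC\leq1$, which is \eqref{eq:before} for $s=t$, is therefore preserved by the sale. If the shortfall is still positive, then this inequality and \eqref{eq:after} give \eqref{eq:before} for step $t+1$.

Finally, let $H_t$ be the holding in account $t$ after step $t$, with $H_t=1$ for $t\leq-k$. Since $\theta_t=H_{t-k}-H_t$, Equation \eqref{eq:lag} gives $\E[\theta_ty_t]\leq\E[H_{t-k}y_{t-k}]-\E[H_ty_t]$. Summing over $t$, the expected total revenue is at most $1/x$. The revenue equals $q_0$ if $\bar E_t$ ever reaches $x$, so this event has probability at most $1/(xq_0)$.
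\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
\textit{General $k$.} The function $\psi(m)=m/2+(m/2)\coth(m/2)$ is convex and increasing, and $\psi(m)-m=m/(e^m-1)$ decreases to zero. Hence $\psi'$ is the distribution function of a nonnegative random variable $\xi$, with an atom at zero, and $\E[\max\{\xi,m\}]=\psi(m)$ for $m\geq0$. In particular, $\E[\xi]=1$. Take independent copies $\xi_j$ of $\xi$, and define
\[
C_U(h)=\E\Big[\max_{j\in U}\ \xi_j/h_j\Big],
\]
where the maximum over the empty set is zero. These functions are locally Lipschitz and satisfy (i). Let $N=\max_{l\in U\setminus j}\xi_l/h_l$. Then $C_U-C_{U\setminus j}=\E[\max\{\xi_j/h_j-N,0\}]$, which decreases as $U$ grows, and this gives (ii).

For (iii), put $m=h_jN$, so that $C_U=\E[\psi(m)]/h_j$ and $C_{U\setminus j}=\E[m]/h_j$. Direct calculation shows that $\psi(m)-m\psi'(m)=\psi(m)\{\psi(m)-m\}$. Therefore
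\[
-\frac{\partial C_U}{\partial h_j}=\frac{\E[\psi(m)\{\psi(m)-m\}]}{h_j^2}\leq\frac{\E[\psi(m)]\ \E[\psi(m)-m]}{h_j^2}=C_U(C_U-C_{U\setminus j}),
\]
because an increasing and a decreasing function of $m$ have nonpositive covariance. Lemma \ref{lem:sell} now gives $c_k\leq\E[\max_j\xi_j]=b_k$. For any $z>0$, we have $b_k\leq z+k\,\E[\max\{\xi-z,0\}]=z+kz/(e^z-1)$, and $z=\log(k+1)$ gives $b_k\leq2\log(k+1)$.

\textit{Upper bound for $k=2$.} Let $\rho$ be the symmetric function with $\rho(a,b)=b(1-e^{-a/b})$ for $0<a\leq b$. Take $C_{\{j\}}=1/h_j$ and $C=1/\rho(h_1,h_2)$. The inequalities $v/(1+v)\leq1-e^{-v}\leq v$ give $ab/(a+b)\leq\rho(a,b)\leq\min\{a,b\}$, which proves (i) and (ii). Condition (iii) holds with equality for singletons, and for $U=\Z_2$ it reads
\[
\partial\rho(a,b)/\partial a\leq1-\rho(a,b)/b .
\]
For $a<b$, both sides equal $e^{-a/b}$. For $a>b$, put $v=b/a\in(0,1)$. The inequality becomes $1-(1+v)e^{-v}\leq1-(1-e^{-v})/v$, or equivalently $e^v\leq1+v+v^2$, which holds on $[0,1]$. Hence $c_2\leq1/\rho(1,1)=e/(e-1)$.

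\textit{Lower bound for $k=2$.} Fix $n\geq1$. Let $Z$ take the values $z_i=e^{i/n-1}$, $i=0,\dots,n$, with $\PP(Z\geq z_i)=e^{-i/n}$. Whether or not $Z=z_i$ is revealed at time $2i+2$. Define
\[
M_t^1=\PP(Z=1\mid\F_t),\qquad M_t^2=\E[1-Z\mid\F_t].
\]
On $\{Z=z_i\}$, we have $M^1_{2i+1}=\PP(Z=1\mid Z\geq z_i)=z_i$ and $M^2_{2i+2}=1-z_i$, so the readings in this cycle sum to one. Since $\E[Z]=e^{-1}+ne^{-1}(1-e^{-1/n})$, the total initial value is
\[
|M_0|=1-ne^{-1}(1-e^{-1/n})\longrightarrow1-e^{-1}\qquad(n\to\infty).
\]
The level $1/|M_0|$ is attainable with two accounts, and Lemma \ref{lem:rotate} gives $c_2\geq e/(e-1)$.

The final claim follows because $e/(e-1)<e\log2$, and $\log(k+1)/\log k\leq\log4/\log3<e/2$ for $k\geq3$.
\end{proof}

\end{document}
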